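\documentclass[prl,nofootinbib,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Counting Electrons to Discover Higgs Decays to Lepton Jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Higgs boson that cascades through a light hidden sector can produce jets made of many electrons. Existing selections for this signal mistag QCD jets at the level of $10^{-3}$ per jet. We propose to count the electron-like tracks that carry more than a fixed fraction of the jet momentum, with a penalty for hadron-like tracks. Momentum conservation then bounds the background in terms of single-particle misidentification rates, however the jets fragment. We also derive a lower bound on the signal efficiency for the standard three-step cascade. For our nominal detector parameters the mistag rate is about $6\times10^{-5}$ per jet or less. This is about 200 times less background than in the ATLAS search for this model, at the same signal efficiency. The projected $Wh$ reach with 140~fb$^{-1}$ is a branching fraction of $1.6\times10^{-3}$, compared with $10^{-2}$ for the ATLAS selection at equal luminosity and the published limit of $0.39$.
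\end{abstract}

\maketitle

{\bf Introduction}.
The Higgs boson is so narrow that even a weak coupling to new light particles can give a sizable decay rate. Global fits still allow a branching fraction into undetected final states of 12\%~\cite{fit22}, or 18\% in the most recent ATLAS combination~\cite{fit26}. Falkowski, Ruderman, Volansky and Zupan (FRVZ) pointed out that such decays could produce lepton jets~\cite{FRVZ1} and designed a search for them~\cite{FRVZ2}. Our aim is to remove nearly all of the background that limits this search at present luminosities.

Lepton jets (LJs)~\cite{AW} appear when boosted hidden photons decay through kinetic mixing~\cite{Holdom}. Below the dimuon threshold they contain only electrons. FRVZ separated them from QCD jets using the electromagnetic fraction (EMF) of the jet and the ratio of its charged to electromagnetic energy. Their simulation gave a mistag rate of $1.2\times10^{-3}$ per jet at the LHC.

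ATLAS carried out a version of this search in the $Wh$ channel, adding electron identification by transition radiation~\cite{ATLAS13}. For the three-step benchmark of Ref.~\cite{FRVZ2} it found ${\rm BR}(h\to{\rm LJs})<0.39$, with a mistag rate equivalent to $9\times10^{-4}$ per jet. To our knowledge this is still the best direct result for the model. Later searches reach much smaller rates, but for other final states. Those of Refs.~\cite{ATLAS15,ATLAS24,CMS25} address decays to two or four light bosons, whereas the benchmark has up to eight. The CMS search for soft unclustered energy~\cite{CMS26} requires more than 20 or 30 tracks, whereas the benchmark has at most 16.

In this note we keep the EMF cut and replace the later cuts by one on a {\em net electron count}. CDF has already counted soft leptons in $W$ and $Z$ events~\cite{CDF}, and LJ substructure was studied in Ref.~\cite{Barello}. Our two new results are a bound on the background that holds for every jet composition, Eq.~\eqref{eq:bound}, and an analytic lower bound on the signal efficiency, Eq.~\eqref{eq:eff}. The first matters because fragmentation models are untested at the probabilities needed here. Both follow from a parametrized detector response that we state explicitly. No simulation is used, and the resulting reach is a projection, not an experimental limit.

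{\bf Models}.
We use the benchmark of Refs.~\cite{FRVZ2,ATLAS13},
\begin{equation}
h\to h_1h_1,\qquad h_1\to h_2h_2,\qquad h_2\to\gamma_d\gamma_d ,
\end{equation}
followed by prompt $\gamma_d\to e^+e^-$. The masses are $m_h=125$~GeV, $m_1=10$~GeV, $m_2=4$~GeV and $m_{\gamma_d}=100$~MeV. Each $h_2$ decays invisibly with probability 0.2. An $h_1$ therefore gives an 8-electron jet with probability 0.64 and a 4-electron jet with probability 0.32. Events with two jets are of type $8{+}8$, $8{+}4$ and $4{+}4$ in the ratio $4:4:1$.

We work in the collinear limit, take $\gamma_d$ to be unpolarized, and neglect the daughter masses in the last two decays. An isotropic two-body decay with daughter velocity $\beta$ gives a momentum fraction that is uniform on $[(1-\beta)/2,(1+\beta)/2]$. For $h_1\to h_2h_2$ we have $\beta=0.6$, so the fraction $u$ is uniform on $[0.2,0.8]$. All later fractions are independent and uniform on $[0,1]$.

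We will need the probability $q_k(t)$ that exactly $k$ of the four electrons from an $h_2$ carry less than a fraction $t\le1/4$ of its momentum. A hidden photon with fraction $w$ gives 0, 1 or 2 such electrons with probabilities
\begin{equation}
\begin{array}{ll}
(0,\ 0,\ 1), & w<t,\\[2pt]
(0,\ 2-2t/w,\ 2t/w-1),\quad & t<w<2t,\\[2pt]
(1-2t/w,\ 2t/w,\ 0), & w>2t .
\end{array}
\end{equation}
The harder hidden photon always falls in the last case, so $k\le3$. Integrating over $w$ gives
\begin{align}
q_0&=\int_{2t}^{1-2t}\!dw\,\Big(1-\frac{2t}{w}\Big)\Big(1-\frac{2t}{1-w}\Big)\nonumber\\
&=1-4t-4t(1-2t)\ln\frac{1-2t}{2t},\label{eq:q0}\\
q_3&=2\int_0^{2t}\!dw\,\min\Big(1,\frac{2t}{w}-1\Big)\frac{2t}{1-w}\nonumber\\
&=4t\big[2t\ln2-2(1-t)\ln(1-t)\nonumber\\
&\qquad\quad+(1-2t)\ln(1-2t)\big].
\end{align}
A product of two uniform variables is below $t$ with probability $t(1-\ln t)$, so $\langle k\rangle=4t(1-\ln t)$. This and the normalization fix the remaining probabilities:
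\begin{equation}
q_2=\langle k\rangle-1+q_0-2q_3,\quad q_1=1-q_0-q_2-q_3 .
\label{eq:q2}
\end{equation}

{\bf Electron jets vs.\ QCD jets}.
The ATLAS selection asks for two electron-like tracks above 5~GeV in each jet. A single converted photon can supply both, and conversions dominate the remaining background~\cite{ATLAS13}. The signal has many more electrons, but they are soft. To use them safely we set the track threshold in proportion to the jet momentum, which limits the number of particles that can exceed it.

Let $x$ be the $p_T$ of a particle or track divided by the scalar $p_T$ of its jet. We consider tracks from the primary vertex that have a hit in the innermost pixel layer and
\begin{equation}
x>\tau=1/30 .
\end{equation}
This is about 1~GeV in the softest accepted jets. Such a track is a {\em tag} if it passes a transition-radiation electron selection and a standard conversion veto. The veto rejects tracks that form a vertex of mass below 50~MeV with an opposite-sign partner. Let $n$ be the number of tags in the two jets together, and $v$ the number of tracks that fail the transition-radiation selection. The net electron count is
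\begin{equation}
D=n-v/3 .
\end{equation}

Now fix the particle content and momenta of a background event that passes the EMF cut. An internally converted photon is listed as a photon. We make the following assumptions about the response.

(i) The fractions $x$ sum to at most 1 in each jet, and a particle with $x\le\tau$ gives no tag.

(ii) Different particles respond independently. Accidental vetoes need not be modeled, since they only lower $D$.

(iii) A hadron or muon gives at most one track. If it does, the track passes the transition-radiation selection with probability at most $p$.

(iv) A photon with $x=2\tau s$ gives $n_\gamma\le2$ tags, with
\begin{align}
P(n_\gamma\ge1)&\le c\,\min(1,s),\nonumber\\
P(n_\gamma=2)&\le c_2\max(0,1-1/s).
\label{eq:photon}
\end{align}

(v) A genuine electron, for example from heavy flavor, gives at most one tag.

The $s$ dependence in Eq.~\eqref{eq:photon} is kinematic. With flat energy sharing, both legs of a pair exceed $\tau$ with probability $1-1/s$ for $s>1$. For $1/2<s<1$, one leg does so with probability $2-1/s\le s$. Independence is a reasonable idealization because the tag uses no calorimeter information, so overlapping showers do not affect it.

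For any $y$ with $1<y\le c/c_2$, define
\begin{equation}
a=\max\Big\{\frac{c(y-1)}{2},\ \ln\big[py+(1-p)y^{-1/3}\big]\Big\}.
\label{eq:a}
\end{equation}
Our main result is that, for {\em any} distribution of particle multiplicities, species and momenta,
\begin{equation}
P(D\ge d)\ \le\ K\,e^{2a/\tau}\,y^{-d},
\label{eq:bound}
\end{equation}
where
\begin{equation}
K=\Big\langle\prod_{{\rm genuine}\ e}y\,e^{-ax_e/\tau}\Big\rangle .
\label{eq:K}
\end{equation}
The average is over background events, and $K=1$ for jets of hadrons and photons.

The proof uses Chernoff's exponential-moment method~\cite{Chernoff}. Write $D=\sum_iD_i$, where $D_i$ is the contribution of particle $i$. We first show that every hadron, muon and photon satisfies
\begin{equation}
\langle y^{D_i}\rangle\le e^{ax_i/\tau}.
\label{eq:one}
\end{equation}
If $x_i\le\tau$, then $D_i\le0$ and Eq.~\eqref{eq:one} is immediate. For a hadron or muon with $x_i>\tau$, assumption (iii) gives
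\begin{equation}
\langle y^{D_i}\rangle\le\max\{1,\ py+(1-p)y^{-1/3}\}\le e^{a}\le e^{ax_i/\tau}.
\end{equation}
For a photon $D_i\le n_\gamma$, and
\begin{equation}
\langle y^{n_\gamma}\rangle=1+(y-1)\big[P(n_\gamma\ge1)+yP(n_\gamma=2)\big].
\end{equation}
If $s\le1$ the bracket is at most $cs$. If $s>1$ it is at most $c(2-1/s)\le cs$, because $yc_2\le c$. In both cases $\langle y^{D_i}\rangle\le1+ax_i/\tau$, which establishes Eq.~\eqref{eq:one}.

A genuine electron has $\langle y^{D_i}\rangle\le y$. This equals $e^{ax_i/\tau}$ times its factor in Eq.~\eqref{eq:K}. We now multiply over particles using (ii), apply $\sum_ix_i\le2$ from (i), and average over events. The result is $\langle y^D\rangle\le Ke^{2a/\tau}$. Since $P(D\ge d)\le y^{-d}\langle y^D\rangle$, Eq.~\eqref{eq:bound} follows. The contents of the two jets may be correlated in any way.

Our nominal single-particle rates are
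\begin{equation}
p=5\%,\qquad c=1\%,\qquad c_2=0.07\,c .
\label{eq:rates}
\end{equation}
The first is typical of the ATLAS transition radiation tracker at 90\% electron efficiency~\cite{TRT}, and we assume that it holds down to our threshold. The other two are estimates. A path of $0.02X_0$ before the first hit converts 1.6\% of photons, and Dalitz decays add 0.6\%. A tagging efficiency of 80\% then gives 1.7\%, so $c=1\%$ requires the veto to remove about half of the pairs. Double tags come from pairs that evade the veto. For $\pi^0$ decays the Kroll--Wada spectrum~\cite{KW} above 50~MeV gives, per photon and before efficiencies,
\begin{equation}
\frac{\alpha}{3\pi}\int_{(50/135)^2}^1\frac{dz}{z}\,(1-z)^3=4\times10^{-4}.
\end{equation}
Our $c_2$ leaves some room for $\eta$ decays and unrecognized conversions. We also give results with the rates doubled.

With Eq.~\eqref{eq:rates} and $y=13$, the two entries in Eq.~\eqref{eq:a} are 0.060 and 0.053. Hence
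\begin{equation}
P(D\ge22/3)\le K\,e^{3.6}\,13^{-22/3}<2.5\times10^{-7}K .
\label{eq:num}
\end{equation}
This cut accepts eight tags with $v\le2$, nine tags with $v\le5$, and so on. If energy mismeasurement lets the sums in (i) reach 1.2, the same proof costs a further factor $e^{0.72}\simeq2$.

Under our assumptions, Eq.~\eqref{eq:num} cannot be improved by more than a factor of 18. To see this, give each jet three hadrons just above threshold and thirteen photons with $x=2\tau$. Let the hadrons always leave tracks, let the photons give either one tag or nothing, and saturate Eq.~\eqref{eq:rates}. The outcomes $(n,v)=(8,2)$ and $(8,1)$ alone have probability
\begin{multline}
\sum_{j=4}^{5}\binom6j p^j(1-p)^{6-j}\binom{26}{8-j}c^{8-j}(1-c)^{18+j}\\
=1.4\times10^{-8}.
\end{multline}

Finally we need an allowance for genuine electrons. We suppose that 10\% of the events passing the EMF cut contain four heavy-flavor decays, each independently giving an electron 11\% of the time. In another 20\%, one jet is a single electron, as in $Z\to e^+e^-$. Taking no credit for the displacement or softness of heavy-flavor electrons, we obtain
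\begin{equation}
K\le0.7+0.1\,[1+0.11(y-1)]^4+0.2\,y\,e^{-a/\tau}.
\label{eq:Kval}
\end{equation}
For the nominal rates this is 4.03, and Eq.~\eqref{eq:num} becomes $1.0\times10^{-6}$.

{\bf Analysis and Results}.
We adopt the ATLAS preselection~\cite{ATLAS13}, so that our normalization can be read from Table~2 of that paper. It requires a leptonic $W$ and two jets with
\begin{equation}
p_T\ge30~{\rm GeV},\qquad|\eta|\le2,\qquad{\rm EMF}\ge0.99 .
\end{equation}
If more jets qualify, we use the leading two. In 2.04~fb$^{-1}$ at 7~TeV, ATLAS observed $5.0\times10^5$ events before the EMF cut and 1845 after it. The expected signal at this stage is 24.7 events for unit branching fraction. The remaining ATLAS cuts leave 11.3 signal events and a background of $0.41\pm0.29\pm0.12$. The cuts that we replace thus have efficiencies of 0.46 for the signal and $2.2\times10^{-4}$ for the background.

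For the signal we count only electrons that carry more than $1/25$ of the LJ momentum. Raising the threshold by 20\% in this way allows for bremsstrahlung and for soft activity in the jet. Each such electron independently gives a tag, gives a failing track, or is lost, with probabilities 0.8, 0.1 and 0.1. For comparison, the ATLAS electron tracking efficiency rises from 80\% at 1~GeV to over 98\% above 10~GeV~\cite{ele}. We add a Poisson number of failing tracks from the underlying event, with mean $1/2$. We assume that the preselection is insensitive to the momentum sharing within a jet and does not favor 4-electron jets. The $p_T$ cut in fact disfavors them.

An event with $M$ electrons above threshold then passes $D\ge d$ with probability
\begin{equation}
f_d(M)=\!\!\sum_{n+j\le M}\!\frac{M!\;0.8^n\,0.1^{M-n}}{n!\,j!\,(M-n-j)!}\,F(3n-3d-j).
\label{eq:f}
\end{equation}
Here $F$ is the cumulative Poisson distribution with mean $1/2$, which vanishes for negative argument. Table~\ref{tab:M} lists $f_d$ for two cuts. Both vanish for $M<8$ and increase with $M$.

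\begin{table}[t]
\begin{tabular}{c|cccc}
\hline\hline
$u$ & $q_0$ & $q_1$ & $q_2$ & $q_3$\\
\hline
0.2 & 0.0054 & 0.1639 & 0.5685 & 0.2622\\
0.3 & 0.0710 & 0.3596 & 0.4598 & 0.1096\\
0.4 & 0.1564 & 0.4261 & 0.3576 & 0.0599\\
0.5 & 0.2343 & 0.4409 & 0.2871 & 0.0377\\
0.6 & 0.3007 & 0.4356 & 0.2377 & 0.0259\\
0.7 & 0.3569 & 0.4224 & 0.2019 & 0.0189\\
1 & 0.4805 & 0.3731 & 0.1372 & 0.0091\\
\hline\hline
\end{tabular}
\caption{Probability that $k$ electrons fall below threshold, for an $h_2$ carrying a fraction $u$ of the visible jet momentum. The entries are Eqs.~\eqref{eq:q0}--\eqref{eq:q2} at $t=1/(25u)$.\label{tab:q}}
\end{table}

\begin{table}[t]
\begin{tabular}{c|ccc|cc}
\hline\hline
$M$ & $8{+}8$ & $8{+}4$ & $4{+}4$ & $f_{22/3}$ & $f_{25/3}$\\
\hline
8 & 0.0635 & 0.2517 & 0.2309 & 0.165 & 0\\
9 & 0.1458 & 0.2873 & 0 & 0.420 & 0.132\\
10 & 0.2275 & 0.1930 & 0 & 0.633 & 0.362\\
11 & 0.2438 & 0.0665 & 0 & 0.770 & 0.574\\
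12 & 0.1784 & 0.0096 & 0 & 0.863 & 0.722\\
13 & 0.0870 & 0 & 0 & 0.924 & 0.826\\
14 & 0.0271 & 0 & 0 & 0.961 & 0.900\\
15 & 0.0049 & 0 & 0 & 0.981 & 0.946\\
16 & 0.0004 & 0 & 0 & 0.990 & 0.972\\
\hline\hline
\end{tabular}
\caption{Probability of $M$ electrons above threshold for each event type, after rounding the $h_2$ momenta down as described in the text. The last two columns are the pass probabilities of Eq.~\eqref{eq:f}.\label{tab:M}}
\end{table}

It remains to find the distribution of $M$. A 4-electron jet is a single $h_2$ and is described by the last row of Table~\ref{tab:q}. In an 8-electron jet the smaller $h_2$ fraction lies in $[0.2,0.3]$, $[0.3,0.4]$ or $[0.4,0.5]$, each with probability $1/3$. We round both fractions down, to $(0.2,0.7)$, $(0.3,0.6)$ and $(0.4,0.5)$ respectively, keeping the threshold fixed. This can only lower $M$, and so can only lower the efficiency. We convolve the corresponding rows of Table~\ref{tab:q} and average over the three cases. The probabilities for $0,\dots,6$ electrons below threshold are then
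\begin{multline}
(0.0200,\ 0.1229,\ 0.3005,\ 0.3291,\\ 0.1800,\ 0.0441,\ 0.0034).
\end{multline}
A further convolution of the two jets gives the distributions in Table~\ref{tab:M}. Weighting them with $f_d$ and summing over event types, we find
\begin{align}
\epsilon(D\ge\tfrac{22}{3})&\ge\tfrac49(0.669)+\tfrac49(0.344)+\tfrac19(0.038)>0.45,\nonumber\\
\epsilon(D\ge\tfrac{25}{3})&\ge\tfrac49(0.471)+\tfrac49(0.152)>0.27 .
\label{eq:eff}
\end{align}

The cut $D\ge22/3$ therefore matches the ATLAS signal efficiency, while its background efficiency is at most $1.0\times10^{-6}$. This is about 200 times below the central ATLAS value. The factor is about 100 if one uses the ATLAS simulation estimate of 0.21 events instead. Including the EMF cut, the background efficiency is at most $3.7\times10^{-9}$ per event, equivalent to about $6\times10^{-5}$ per jet.

\begin{table*}[t]
\begin{tabular}{l|cccc|cc|ccc|c}
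\hline\hline
Selection & $d$ & $y$ & $a$ & $K$ & Signal eff. & Bckg.\ eff. & $S$ & $B$ & $s_{95}$ & BR reach\\
\hline
ATLAS cuts~\cite{ATLAS13} & & & & & 0.46 & $2.2\times10^{-4}$ & 1860 & 84 & 19.5 & $1.0\times10^{-2}$\\
\hline
$p=5\%$, $c=1\%$ & 22/3 & 13 & 0.06 & 4.03 & 0.45 & $1.0\times10^{-6}$ & 1830 & 0.38 & 3.0 & $1.6\times10^{-3}$\\
$p=5\%$, $c=2\%$ & 22/3 & 12 & 0.11 & 3.17 & 0.45 & $2.9\times10^{-5}$ & 1830 & 11 & 8.5 & $4.6\times10^{-3}$\\
$p=5\%$, $c=2\%$ & 25/3 & 12 & 0.11 & 3.17 & 0.27 & $2.4\times10^{-6}$ & 1100 & 0.9 & 4.2 & $3.8\times10^{-3}$\\
$p=10\%$, $c=2\%$ & 22/3 & 5 & 0.04 & 1.43 & 0.45 & $1.2\times10^{-4}$ & 1830 & 45 & 15 & $8.2\times10^{-3}$\\
\hline\hline
\end{tabular}
\caption{Efficiencies after the EMF cut, and projected yields and 95\% CL reach in the $Wh$ channel with 140~fb$^{-1}$ at 13~TeV. $S$ is the signal for unit branching fraction. For the cuts $D\ge d$ we use the lower bounds of Eq.~\eqref{eq:eff} for the signal and the upper bounds of Eqs.~\eqref{eq:bound} and \eqref{eq:Kval} for the background, with $c_2=0.07c$.\label{tab:reach}}
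\end{table*}

To project the reach we scale both selections to 140~fb$^{-1}$ at 13~TeV with unchanged efficiencies. The $Wh$ cross section grows by a factor of 2.4~\cite{YR4}, and we assume a factor of 3 for the background. The preselected sample then contains 4070 signal events for unit branching fraction and $3.8\times10^5$ background events. For a final background $B$ with median count $N_0$, the expected CL$_s$ limit~\cite{Read} on the signal yield solves the Poisson equation
\begin{equation}
P(N\le N_0\,|\,B+s_{95})=0.05\,P(N\le N_0\,|\,B).
\end{equation}
We neglect systematic uncertainties, which favors the selection with more background.

The results are in Table~\ref{tab:reach}. With the nominal rates the reach is ${\rm BR}=1.6\times10^{-3}$. This is six times better than the ATLAS selection at the same luminosity and about 70 times below the indirect bound. Seven events would be a $5\sigma$ excess, corresponding to ${\rm BR}\simeq4\times10^{-3}$. The ATLAS selection would need an excess of about 50 events, or ${\rm BR}\simeq3\times10^{-2}$.

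The size of the gain depends on the inputs. Doubling the photon rates leaves a factor of almost three in reach. Doubling $p$ as well leaves only a marginal guaranteed gain, although this is for the worst possible fragmentation. If the electron loss rate is 0.2 and the tag probability 0.7, the same calculation gives an efficiency of 0.28 for $D\ge22/3$ and a reach of $2.6\times10^{-3}$ with the nominal rates.

An experiment would have to measure $p$, $c$, $c_2$ and the genuine-electron content in high-EMF jets. It would also have to check assumption (ii) for tracks that share detector elements. Our extrapolation omits the effects of higher pileup and of the partial use of argon in the Run~2 tracker~\cite{ele}, which affect both selections. We claim no improvement for the two-step cascade of Ref.~\cite{ATLAS13}, which has only eight electrons.

{\bf Higgs mass}.
The cut on $D$ also helps to identify the parent particle. In Ref.~\cite{FRVZ2} the mass was reconstructed from the missing momentum, which restricts the method to the rarer $Zh$ channel. A large electron count instead favors events with no invisible decay. The terms in Eq.~\eqref{eq:eff} indicate that about two thirds of the signal with $D\ge22/3$ is of type $8{+}8$. In these events the invariant mass $m_{\rm vis}$ of the two LJs equals $m_h$.

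The other events are separated from this peak by a gap. In the Higgs rest frame an $h_2$ has energy $E\ge m_h(1-\beta\beta_1)/4$, where $\beta=0.6$ and $\beta_1^2=1-4m_1^2/m_h^2$. If one $h_2$ is invisible, then $m_{\rm vis}^2=m_h^2+m_2^2-2m_hE$. Without any collinear approximation,
\begin{equation}
m_{\rm vis}^2\le\tfrac12m_h^2(1+\beta\beta_1)+m_2^2<(112~{\rm GeV})^2 .
\end{equation}
Further invisible decays only lower $m_{\rm vis}$. Up to resolution and out-of-cone losses, a signal would thus show a peak at the Higgs mass in the $Wh$ discovery sample itself.

\end{document}
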